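\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{\bf\Large Sharp reduction theorems for rainbow partial $F$-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ar(n,tF)$ be the least number of colors that forces a rainbow copy of $t$ vertex-disjoint copies of an $r$-graph $F$ in an edge-colored $K_n^r$. Deng, Hou, Liu and Yang reduced $\ar(n,(t+2)F)$ to $\ar(n-t,2F)$ for small $t$, assuming that $F$ is smooth and bounded.

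We find the range of this reduction for every non-bipartite graph $F$, up to $o(n)$: it holds exactly for as long as the corresponding Tur\'an formula holds asymptotically. This range is linear in $n$ if and only if $F$ is vertex-critical. For hypergraphs, we show that smoothness is unnecessary for all but $o(n)$ values of $t$. We also replace boundedness by a condition with the optimal constant for reducing to a bounded number of copies of $F$. Finally, we remove the square root from the range in the second main theorem of Deng, Hou, Liu and Yang.

\medskip
\textbf{Keywords:} anti-Ramsey problem, Tur\'an problem, hypergraphs, tilings, stability.
\end{abstract}

\section{Introduction}
An \textbf{$r$-graph} is a family of $r$-subsets of a finite vertex set, and $K_n^r$ is the complete $r$-graph on $n$ vertices. Throughout, $r\ge2$, and $F$ is a fixed $r$-graph with at least two edges and no isolated vertices. We write $tF$ for the union of $t$ vertex-disjoint copies of $F$. A subgraph of an edge-colored $K_n^r$ is \textbf{rainbow} if its edges have distinct colors. The following extension of the anti-Ramsey problem of Erd\H{o}s--Simonovits--S\'os~\cite{ESS} was posed by Deng--Hou--Liu--Yang~\cite{DHLY}.

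\begin{problem}
Determine $\ar(n,tF)$, the least $N$ such that every edge-coloring of $K_n^r$ with at least $N$ colors contains a rainbow $tF$.
\end{problem}

The \textbf{Tur\'an number} $\ex(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. The ratio $\ex(n,\mathcal F)/\binom nr$ is nonincreasing, and its limit is the \textbf{Tur\'an density} $\pi(\mathcal F)$. We call $F$ \textbf{degenerate} if $\pi(F)=0$. The family $F_-$ consists of the $r$-graphs obtained by deleting one edge of $F$. Put
\[
m=v(F),\qquad \pi=\pi(F),\qquad \theta=1-\pi>0,\qquad J(n,t)=\binom nr-\binom{n-t}r .
\]
For integers $0\le s\le t$, the \textbf{reduction formula} is
\begin{equation}\label{R}
\ar(n,(t+2)F)=J(n,t-s)+\ar(n-t+s,(s+2)F). \tag{$\mathrm R_s$}
\end{equation}

The first main theorem of~\cite{DHLY} uses two notions from~\cite{HLLYZ,HHLLYZ}. Let $d(n,F)=r\cdot\ex(n,F)/n$. Then $F$ is \textbf{$(c_1,c_2)$-bounded} if, for large $n$, every $n$-vertex $r$-graph with at least $(1-c_2)\ex(n,F)$ edges and a vertex of degree at least $d(n,F)+c_1\binom{n-1}{r-1}$ contains $F$. It is \textbf{smooth} if it is degenerate or, for large $n$,
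\[
|\ex(n,F)-\ex(n-1,F)-d(n-1,F)|\le\frac{\theta}{8m}\binom n{r-1}.
\]
Theorem~1.3 of~\cite{DHLY} states that if $F$ is smooth and $(c_1,c_2)$-bounded with $c_1\le\theta/(12m)$, then $(\mathrm R_0)$ holds for large $n$ and $t\le\delta\cdot\ex(n,F)/n^{r-1}$, where $\delta>0$ is a small constant.

Later work has concentrated on cliques. For $K_3$, the range was extended to $t\le(n-57)/15$ by Lu--Luo--Ma~\cite{LLM1}, and to $t\le(2n-6)/9-2$ for large $n$ by Deng--Hou--Hu--Liu~\cite{DHHL}. For larger cliques, Lu--Luo--Ma~\cite{LLM2} gave an explicit range of order $\sqrt n$. The Tur\'an problem for a fixed number of disjoint vertex-critical graphs was studied by Zhang~\cite{Zhang}.

We weaken both hypotheses of the reduction theorem, find its range for all non-bipartite graphs, and extend the second main theorem of~\cite{DHLY}.

\medskip
\textbf{Notations.} The \textbf{density} of a $k$-graph $\cG$ on $n$ vertices is $|\cG|/\binom nk$. The \textbf{link} of a vertex $v$ in $\cH$ is $\{e\setminus\{v\}:v\in e\in\cH\}$, and its size is the degree $d_\cH(v)$. We write $\nu(\cH)$ for the largest number of vertex-disjoint copies of $F$ in $\cH$, and $\alpha$ for the largest size of a subset of $V(F)$ meeting each edge of $F$ at most once. Thus $\alpha<m$. A \textbf{representing subgraph} of a coloring consists of one edge of each color. Asymptotic notation refers to $n\to\infty$.

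\subsection{The reduction theorems}
We replace smoothness of $F$ by a one-sided condition on a single integer.

\begin{definition}
Let $\gamma\ge0$. An integer $N$ is \textbf{$\gamma$-smooth} if
\[
\ex(N,F)-\ex(N-j,F)\ge\pi J(N,j)-\gamma j\binom N{r-1}\quad\text{for all }1\le j\le N .
\]
\end{definition}

For an $r$-graph $\cG$ and an $(r-1)$-graph $L$ on $V(\cG)$, let $\cG+kL$ be obtained from $\cG$ by adding $k$ new vertices, each with link $L$.

\begin{definition}
Let $b_k$ be the infimum of all $c>0$ for which there is $\eta>0$ with the following property. If $\cG$ has sufficiently many vertices and density at least $\pi-\eta$, and $L$ has density at least $\pi+c$, then $\cG+kL$ contains $F$. Put
\[
\lambda(F)=\max_{k\ge1}\,(k+1)b_k .
\]
\end{definition}

Deleting a vertex of maximum degree shows that, for every $c_1>b_1$, there is $c_2>0$ such that $F$ is $(c_1,c_2)$-bounded. A graph is \textbf{vertex-critical} if deleting some vertex lowers its chromatic number.

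\begin{proposition}\label{P}
The following statements hold.
\begin{enumerate}
\item For every $F$ and $\gamma>0$, only $o(M)$ integers in $[1,M]$ are not $\gamma$-smooth.
\item Every integer is $\pi$-smooth. If $F$ is smooth, then every large integer is $\frac{\theta}{7m}$-smooth. If $r=2$ or $\alpha=1$, then for each $\gamma>0$ every large integer is $\gamma$-smooth.
\item We have $b_k=0$ for $k\ge\alpha$.
\item If $F$ is a non-bipartite graph, then $b_1=0$ when $F$ is vertex-critical, and $b_1=\theta$ otherwise.
\end{enumerate}
\end{proposition}

Our first theorem shows that $\lambda(F)=\theta$ is the threshold for reducing to a bounded number of copies of $F$.

\begin{theorem}\label{T1}
Let $F$ be nondegenerate.
\begin{enumerate}
\item If $\gamma\ge 0$ and $\lambda(F)+m\gamma<\theta$, then there are $s$, $N_0$ and $\delta>0$ such that \eqref{R} holds whenever $n\ge N_0$, $s\le t\le\delta n$, and $n-t$ is $\gamma$-smooth.
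\item If $\lambda(F)>\theta$ or $2b_1\ge\theta$, then for all fixed $s$ and $\varepsilon>0$, the left side of \eqref{R} exceeds the right side by $\Omega(n^r)$ for $\varepsilon n\le t\le n/m-2$.
\end{enumerate}
\end{theorem}

Under a stronger condition we can take $s=0$, and $F$ may be degenerate.

\begin{theorem}\label{T2}
Let $F$ be $(c_1,c_2)$-bounded and let $\gamma\ge0$. Suppose that
\begin{enumerate}
\item $2(\alpha c_1+m\gamma)<\theta$, or
\item $\alpha c_1+m\gamma<\theta$ and $\pi(F_-)<\pi(F)$.
\end{enumerate}
Then there are $N_0$ and $\delta>0$ such that $(\mathrm R_0)$ holds whenever $n\ge N_0$, $0\le t\le\delta\cdot\ex(n,F)/n^{r-1}$, and $n-t$ is $\gamma$-smooth. In case (ii), both sides equal $J(n,t)+\ex(n-t,F)+2$.
\end{theorem}

By Proposition~\ref{P}(ii), Theorem~\ref{T2} contains \cite[Theorem~1.3]{DHLY}. By Proposition~\ref{P}(i), both theorems apply with no assumption on smoothness. For example, $\lambda(F)<\theta$ alone gives \eqref{R} for all but $o(n)$ values of $t\le\delta n$.

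\subsection{The range of the reduction for graphs}
Adding $t$ vertices of full degree to an extremal $F$-free graph shows that $\ex(n,(t+1)F)\ge J(n,t)+\ex(n-t,F)$. For a graph $F$, let $\tau(F)$ be the supremum of all $x\in[0,1/m]$ such that
\[
\ex(n,(t+1)F)\le J(n,t)+\ex(n-t,F)+o(n^2)\quad\text{uniformly for }0\le t\le xn .
\]
So $\tau(F)$ depends only on the leading term of the Tur\'an numbers.

\begin{theorem}\label{T3}
Let $F$ be any non-bipartite graph, let $\varepsilon>0$, and let $n$ be large.
\begin{enumerate}
\item $(\mathrm R_0)$ holds for every $0\le t\le(\tau(F)-\varepsilon)n$.
\item $(\mathrm R_0)$ fails for every $(\tau(F)+\varepsilon)n\le t\le n/m-2$.
\item $\tau(F)>0$ if and only if $F$ is vertex-critical.
\end{enumerate}
\end{theorem}

For triangles, $\tau(K_3)=2/9$ by~\cite{ABHP}, and~\cite{DHHL} is more precise near this endpoint. For general $F$ we do not compute $\tau(F)$. Instead we show that below it no other construction can even tie asymptotically with the one above.

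\subsection{Anti-Ramsey results from gaps between Tur\'an numbers}
Take two copies of $F$ that share an edge and no further vertex, and delete that edge. Let $F\oplus F$ be the family of all $r$-graphs obtained in this way, and put
\[
g(n)=\ex(n,F)-\ex\bigl(n,\{F\}\cup(F\oplus F)\bigr).
\]
Theorem~1.5 of~\cite{DHLY} is the following statement with the upper bound on $t$ replaced by its square root.

\begin{theorem}\label{T4}
For every $n\ge r$,
\[
\ar(n,(t+1)F)=\ex(n,tF)+2\quad\text{for}\quad 1\le t\le\frac{g(n)}{2m|F|\binom{n-1}{r-1}} .
\]
\end{theorem}

If $\pi(F_-)<\pi(F)$, then $g(n)=\Omega(n^r)$, as observed in~\cite{DHLY}. Indeed, every member of $F_-$ has a blow-up containing a member of $F\oplus F$, and blow-ups preserve Tur\'an density (see~\cite{Kee}). The range is then linear in $n$, which is the largest possible order.

\subsection{Applications}
Let $K_4^{3-}$ be $K_4^3$ with one edge deleted. The generalized triangle $\mathbb T_r$ has edges $\{1,\dots,r\}$, $\{1,\dots,r-1,r+1\}$ and $\{r,\dots,2r-1\}$.

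\begin{corollary}\label{C}
For every $F$ there is $\delta>0$ such that the following hold for large $n$ and all $0\le t\le\delta n$.
\begin{enumerate}
\item If $\pi(F_-)<\pi(F)$, then $\ar(n,(t+2)F)=\ex(n,(t+1)F)+2$.
\item If $\alpha=1$, in particular if $F=K_\ell^r$ with $\ell>r$, then $(\mathrm R_0)$ holds.
\item If $F$ is $K_4^{3-}$, $K_4^3$, $K_5^4$, or $\mathbb T_r$ with $r\ge5$, then
\[
\ar(n,(t+2)F)=\binom nr-\binom{n-t}r+\ex(n-t,F)+2 .
\]
\end{enumerate}
\end{corollary}

For $K_4^{3-}$, $K_4^3$, $K_5^4$ and $\mathbb T_r$ with $r\ge7$, the result of~\cite{DHLY} is the formula in (i) for $t\le\delta\sqrt n$. Part (ii) needs only Zykov's vertex duplication in addition to their theorem. For $\mathbb T_r$ we use the weaker hypotheses of Theorem~\ref{T2}.

\section{Proof of Theorem~\ref{T4}}
We use the following bounds from \cite[Fact~2.1]{DHLY}.

\begin{fact}\label{F1}
If $t\ge1$ and $n\ge(t+1)m$, then $\ex(n,tF)+2\le\ar(n,(t+1)F)\le\ex(n,(t+1)F)+1$.
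\end{fact}

The proof in~\cite{DHLY} sets aside one copy of $tF$ for each edge of a given $tF$. We need only three tilings in total. A similar final step appears for cliques in~\cite{LLM2}.

\begin{proof}[Proof of Theorem~\ref{T4}]
Since $g(n)\le\binom nr$, we have $n\ge4m|F|t$. Suppose that a coloring $\chi$ with at least $\ex(n,tF)+2$ colors has no rainbow $(t+1)F$. Let $\cH$ be a representing subgraph, and let $\Gamma\subset\cH$ be a copy of $tF$.

\begin{claim}
The $r$-graph $\cH\setminus\Gamma$ contains a copy $\Gamma'$ of $(t-1)F$.
\end{claim}
\begin{proof}
Assume $t\ge2$. Take an extremal $(t-1)F$-free $r$-graph and delete the vertices of a largest $F$-tiling. At least $m|F|t$ vertices remain, and every $m$ of them contain a non-edge. An $r$-graph of maximum degree $d$ can be partitioned greedily into $d+1$ independent sets. Hence some vertex lies in at least $t|F|-1$ non-edges. Adding all of them creates no $tF$, so $\ex(n,tF)\ge\ex(n,(t-1)F)+t|F|-1$. Thus $|\cH\setminus\Gamma|>\ex(n,(t-1)F)$.
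\end{proof}

\begin{claim}\label{Cl2}
For every set $B$ of at most $3tm$ vertices, there are a rainbow copy $F'$ of $F$ in $K_n^r-B$ and an edge $e\in F'$ such that $F'\setminus\{e\}\subset\cH$.
\end{claim}
\begin{proof}
We have $|\cH-B|\ge\ex(n,F)+2-3tm\binom{n-1}{r-1}>\ex(n,F)-g(n)$, and $\cH-B$ has at least $2m$ vertices. So $\cH-B$ contains $F$ or a member of $F\oplus F$. In the first case we are done. In the second, let $e$ be the deleted edge. The two halves of the member have disjoint color sets, so one of them forms a rainbow $F$ with $e$.
\end{proof}

Choose $(F_1,e_1)$ by Claim~\ref{Cl2} avoiding $V(\Gamma)\cup V(\Gamma')$. Since $\Gamma\cup F_1$ is not rainbow, $\chi(e_1)=\chi(f)$ for some $f\in\Gamma$. The $r$-graph $\cH\setminus\{f\}$ contains a copy $\Gamma''$ of $tF$.

Now choose $(F_2,e_2)$ avoiding the at most $3tm$ vertices of $\Gamma$, $\Gamma'$, $\Gamma''$ and $F_1$. Neither $\Gamma\cup F_2$ nor $\Gamma''\cup F_2$ is rainbow, so $\chi(e_2)$ occurs on both $\Gamma$ and $\Gamma''$. In particular $\chi(e_2)\ne\chi(e_1)$. Thus $e_1$ and $e_2$ have distinct colors that occur on $\Gamma$, while all other edges of $\Gamma'\cup F_1\cup F_2$ lie in $\cH\setminus\Gamma$. This is a rainbow $(t+1)F$, a contradiction.
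\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}
In this section and Section~\ref{S:stab}, write $\Delta=\binom{n-1}{r-1}$. The upper bounds follow the scheme of~\cite{DHLY}: find vertices of large degree, find a rainbow tiling that avoids them, and extend it. The next fact is the construction of \cite[Fact~3.1]{DHLY}.

\begin{fact}\label{F2}
If $0\le a\le t\le n/m-2$, then $\ar(n,(t+2)F)\ge J(n,a)+\ar(n-a,(t+2-a)F)$.
\end{fact}
\begin{proof}
Start with an extremal coloring on $n-a$ vertices, and give a new color to each edge meeting the other $a$ vertices. At most $a$ disjoint copies of $F$ meet those vertices.
\end{proof}

The following stability theorem is proved in Section~\ref{S:stab}.

\begin{theorem}\label{S}
Let $F$ be $(c,c_2)$-bounded, $\gamma\ge0$ and $\varepsilon>0$. There are $K$ and $\delta>0$ such that the following holds for large $n$. Let $1\le t\le\delta\cdot\ex(n,F)/n^{r-1}$, let $n-t$ be $\gamma$-smooth, and let $q\in\{0,1\}$. Let $\cH$ be an $n$-vertex $r$-graph with
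\[
\nu(\cH)\le t+q\quad\text{and}\quad|\cH|\ge J(n,t)+\ex(n-t,F).
\]
Let $A$ be the set of vertices of degree at least $(\pi+c+\varepsilon)\Delta$, and suppose that $\ell=t-|A|\ge1$. Then
\begin{enumerate}
\item $\theta\ell\le(\ell+q)(\alpha c+m\gamma+5m\varepsilon)$;
\item if $c=b_1+\varepsilon$, then $\theta\ell\le(\ell+q)(\lambda(F)+m\gamma+6m\varepsilon)+K$.
\end{enumerate}
\end{theorem}

We also need a version of \cite[Lemma~3.3]{DHLY}.

\begin{lemma}\label{E}
Let $F$ be $(c,c_2)$-bounded and $\varepsilon>0$. Let $\delta$ be small, $n$ large, and $1\le t\le\delta\cdot\ex(n,F)/n^{r-1}$. Suppose that $\cH$ has $n$ vertices and at least $\ex(n,F)$ edges, and that $A$ is a set of at most $t$ vertices of degree at least $(\pi+c+\varepsilon)\Delta$. After deleting at most $3mt$ vertices outside $A$ and at most $3|F|t$ further edges, there remain $|A|$ disjoint copies of $F$.
\end{lemma}
\begin{proof}
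Treat the vertices $v\in A$ in turn. Remove the prescribed edges. Also remove all edges meeting the prescribed vertices, $A\setminus\{v\}$, or the copies already found; these are at most $5mt$ vertices. We lose $O(t\Delta)=O(\delta\cdot\ex(n,F))$ edges, and the degree of $v$ falls by $O(tn^{r-2})=O(\delta\Delta)$. Since $d(n,F)=(\pi+o(1))\Delta$, boundedness gives the next copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i) and Theorem~\ref{T2}(i)]
Fix a small $\varepsilon>0$ and apply Theorem~\ref{S} with $q=1$. For Theorem~\ref{T1}, take $c=b_1+\varepsilon$. Then Theorem~\ref{S}(ii) bounds $\ell$ by a constant $s$. For Theorem~\ref{T2}, take $c=c_1$ and $s=0$. As $\ell+1\le2\ell$, Theorem~\ref{S}(i) rules out $\ell\ge1$. In both cases, every $\cH$ as in Theorem~\ref{S} has at least $t-s$ vertices of degree at least $(\pi+c+\varepsilon)\Delta$.

The lower bound in \eqref{R} is Fact~\ref{F2}, and $t=0$ is trivial. Suppose that a coloring with at least $J(n,t-s)+\ar(n-t+s,(s+2)F)$ colors has no rainbow $(t+2)F$. By Facts~\ref{F1} and~\ref{F2}, a representing subgraph $\cH$ has at least $J(n,t)+\ex(n-t,F)\ge\ex(n,F)$ edges. Also $\nu(\cH)\le t+1$. So there is a set $A$ of exactly $t-s$ vertices of large degree.

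At least $\ar(n-t+s,(s+2)F)$ colors occur on $K_n^r-A$, which therefore contains a rainbow $(s+2)F$. Delete its vertices from $\cH$, together with the edges of $\cH$ that have its colors. Lemma~\ref{E} gives $t-s$ further copies of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Theorem~\ref{T4} gives $\ar(n,(t+2)F)=\ex(n,(t+1)F)+2$ and $\ar(n-t,2F)=\ex(n-t,F)+2$. So it suffices to prove $\ex(n,(t+1)F)\le J(n,t)+\ex(n-t,F)$ for $t\ge1$. Suppose that $\cH$ has more edges than this and $\nu(\cH)\le t$. Theorem~\ref{S}(i), with $q=0$ and small $\varepsilon$, gives a set $A$ of $t$ vertices of large degree. Then $|\cH-A|>\ex(n-t,F)$, so $\cH-A$ contains $F$. Lemma~\ref{E} extends this copy to a $(t+1)F$, a contradiction.
\end{proof}

The negative results use two more facts. The first is a standard second-moment estimate.

\begin{fact}\label{F3}
Let $\cG$ be a $k$-graph and $S$ a uniformly random $M$-subset of its vertices. The density of $\cG[S]$ has mean equal to the density of $\cG$, and variance $O_k(1/M)$.
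\end{fact}

\begin{fact}\label{F4}
Let $0\le y<1$ and $\rho>0$. Suppose that for every large $n$ there is an $n$-vertex $r$-graph $\cG_n$ with $\nu(\cG_n)\le(y+o(1))n$ whose complement has density at most $\theta(1-y)^r-\rho$. Then for fixed $s$ and $\varepsilon>0$, and for $(y+\varepsilon)n\le t\le n/m-2$,
\begin{equation}\label{eq:beat}
\ex(n,(t+1)F)\ge J(n,t)+\ex(n-t,F)+\Omega(n^r),
\end{equation}
and the left side of \eqref{R} exceeds the right side by $\Omega(n^r)$.
\end{fact}
\begin{proof}
Choose $n'=(n-t)/(1-y)+o(n)$ with $n'-\nu(\cG_{n'})\ge n-t$. Then $n/2\le n'\le n$. Add $n-n'$ vertices of full degree to $\cG_{n'}$. The result has $\nu\le t$ and at most $\theta\binom{n-t}r-\Omega(n^r)$ non-edges, which proves \eqref{eq:beat}.

By Fact~\ref{F1}, the left side of \eqref{R} exceeds $\ex(n,(t+1)F)$. A $(s+2)F$-free $r$-graph becomes $F$-free after deleting $O(1)$ vertices. So, again by Fact~\ref{F1}, the right side is at most $J(n,t)+\ex(n-t,F)+O(n^{r-1})$.
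\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Choose $k$ with $(k+1)b_k>\theta$, or $k=1$ if $2b_1\ge\theta$. By the definition of $b_k$ and Fact~\ref{F3}, there are pairs $(\cG,L)$ of every large order such that $\cG+kL$ is $F$-free and the two densities are at least $\pi-o(1)$ and $\pi+b_k-o(1)$.

Fix a small $z\in(0,\varepsilon)$. Take such a pair on $n-\lfloor zn\rfloor$ vertices, form $\cG+\lfloor zn\rfloor L$, and add all $r$-sets containing at least $k+1$ new vertices. Every copy of $F$ uses at least $k+1$ new vertices, so $\nu\le yn$ with $y=z/(k+1)$. The complement has density at most
\[
\theta(1-z)^r+rz(1-z)^{r-1}(\theta-b_k)+Cz^2+o(1),
\]
where $C=\binom r2$ if $k\ge2$ and $C=0$ if $k=1$. On the other hand,
\[
\theta(1-y)^r=\theta\Bigl(1-z+\frac{kz}{k+1}\Bigr)^r>\theta(1-z)^r+rz(1-z)^{r-1}\Bigl(\theta-\frac{\theta}{k+1}\Bigr).
\]
For small $z$, Fact~\ref{F4} therefore applies, with $y<\varepsilon/2$.
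\end{proof}

\section{Proof of Theorem~\ref{T3}}
Let $F$ be a graph of chromatic number $p+1\ge3$, so that $\theta=1/p$. We use graphons~\cite{Lov}, and the cover method of Hladk\'y--Hu--Piguet~\cite{HHP}. A \textbf{cover} of a graphon $W$ is a measurable function $w\colon[0,1]\to[0,1]$ such that $\sum_{v\in V(F)}w(a_v)\ge1$ for almost every tuple $(a_v)$ with $\prod_{vv'\in F}W(a_v,a_{v'})>0$.

\begin{theorem}[{\cite[Section~3]{HHP}}]\label{HHP}
If graphs $G_j$ of growing order converge to $W$ in cut distance, then $W$ has a cover $w$ with $\int w\le\liminf\nu(G_j)/v(G_j)$.
\end{theorem}

This combines their lower semicontinuity and duality theorems. The infimum over covers is attained, because covers form a closed, bounded, convex subset of $L^2$.

Conversely, let $w$ be a cover of $W$, let $U$ be the indicator of $\{W=0\}$, and let $\mu$ be an absolutely continuous probability measure. Sample $n$ independent points from $\mu$, and join two of them when $W$ is positive there. Almost surely every copy of $F$ has $w$-weight at least $1$. By the law of large numbers, we obtain graphs of every order with
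\begin{equation}\label{eq:sample}
\nu\le\Bigl(\int w\,d\mu+o(1)\Bigr)n\quad\text{and complement density}\quad\iint U\,d\mu\,d\mu+o(1).
\end{equation}

The main step is the following stability lemma. Its proof varies vertex weights, as in Motzkin--Straus~\cite{MS}.

\begin{lemma}\label{M}
Let $F$ be vertex-critical and $0\le x<\tau(F)$. Suppose that $W$ has a cover $w$ with $\int w\le x$, and that $\iint(1-W)\le(1-x)^2/p$. Then there are disjoint sets $P_1,\dots,P_p$, each of measure $(1-x)/p$, such that $1-W$ is almost everywhere the indicator of $\bigcup_iP_i\times P_i$.
\end{lemma}
\begin{proof}
Let $U$ be as above, let $u=1-w$, and put
\[
Q(f)=\iint U(a,b)f(a)f(b)\,da\,db-\frac1p\Bigl(\int uf\Bigr)^2 .
\]
By \eqref{eq:sample} and the definition of $\tau(F)$, we have $Q(f)\ge0$ for every bounded $f\ge0$ with $\int wf<\tau(F)\int f$. Taking $f=1$ gives
\[
\frac{(1-x)^2}p\ge\iint(1-W)\ge\iint U\ge\frac1p\Bigl(\int u\Bigr)^2\ge\frac{(1-x)^2}p .
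\]
Hence $U=1-W$ almost everywhere, $\int u=1-x$, and $Q(1)=0$.

Since $x<\tau(F)$, we have $Q(1+z\varphi)\ge0$ for every bounded $\varphi$ and all sufficiently small $|z|$. The coefficient of $z$ must vanish, so
\begin{equation}\label{eq:deg}
\int U(a,b)\,db=\frac{1-x}p\,u(a)\quad\text{for almost every }a.
\end{equation}
The coefficient of $z^2$ gives $Q(\varphi)\ge0$, so the kernel $U$ is positive semidefinite.

\begin{claim}
There are finitely or countably many disjoint sets $P_i$ of positive measure such that $U$ is almost everywhere the indicator of $\bigcup_iP_i\times P_i$.
\end{claim}
\begin{proof}
By the spectral theorem, $U(a,b)=\sum_jh_j(a)h_j(b)$ in $L^2$, for some real functions $h_j$. For every interval $I$ we have $\sum_j(\int_Ih_j)^2=\iint_{I\times I}U\le|I|^2$. By Lebesgue differentiation, the vector $h(a)=(h_j(a))_j$ has norm at most $1$ for almost every $a$. Thus $U(a,b)=\langle h(a),h(b)\rangle$ almost everywhere. This inner product equals $1$ exactly when $h(a)$ and $h(b)$ are the same unit vector. Since $U$ is $\{0,1\}$-valued, we may take the $P_i$ to be those preimages of unit vectors that have positive measure.
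\end{proof}

By \eqref{eq:deg}, $u$ vanishes almost everywhere outside $\bigcup_iP_i$, and equals $u_i=p|P_i|/(1-x)$ almost everywhere on $P_i$. Order the parts so that $1\ge u_1\ge u_2\ge\cdots$. From $\int u=1-x$, $\sum_i|P_i|\le1$ and $x<1/m$ we get
\begin{equation}\label{eq:u}
\sum_iu_i^2=p\quad\text{and}\quad\sum_iu_i\le\frac p{1-x}<p+\frac p{m-1}.
\end{equation}
So there are at least $p$ parts. If there are exactly $p$, then every $u_i$ is $1$, and we are done.

Suppose that $u_{p+1}>0$, and let $\omega=\sum_{i\le p}(1-u_i)$. Choose $v$ such that $F-v$ is $p$-colorable. Map $v$ into $P_{p+1}$, and map the color classes of $F-v$ into $P_1,\dots,P_p$ in each of the $p$ cyclic orders. Averaging the $p$ cover inequalities gives $(m-1)\omega/p+1-u_{p+1}\ge1$, that is,
\[
\frac{\omega}{u_{p+1}}\ge\frac p{m-1}.
\]
The first equation in \eqref{eq:u} gives
\[
u_{p+1}\sum_{i>p}u_i\ge\sum_{i>p}u_i^2=\sum_{i\le p}(1-u_i)(1+u_i)\ge\omega(1+u_{p+1}).
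\]
Therefore $\sum_iu_i\ge(p-\omega)+\omega+\omega/u_{p+1}\ge p+p/(m-1)$, contradicting \eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We start with (iii). If $F$ is not vertex-critical, then $b_1=\theta$ by Proposition~\ref{P}. The proof of Theorem~\ref{T1}(ii) then gives \eqref{eq:beat} for arbitrarily small fixed ratios $t/n$, so $\tau(F)=0$. If $F$ is vertex-critical, then Proposition~\ref{P} and Theorem~\ref{T2} give $\delta>0$ such that
\begin{equation}\label{eq:local}
(\mathrm R_0)\text{ holds for all large }n\text{ and all }0\le t\le\delta n .
\end{equation}
By Fact~\ref{F1}, $\ex(n,(t+1)F)\le J(n,t)+\ex(n-t,F)+O(n)$ in this range. Hence $\tau(F)>0$.

For (ii), we may assume $\tau(F)+\varepsilon\le1/m$. By the definition of $\tau(F)$, there are $y\le\tau(F)+\varepsilon/2$, $\rho>0$, and graphs $G_j$ of growing order such that $\nu(G_j)\le(y+o(1))v(G_j)$ and the complement of $G_j$ has density at most $\theta(1-y)^2-2\rho$. Pass to a convergent subsequence. Theorem~\ref{HHP} and \eqref{eq:sample} give graphs of every large order as required in Fact~\ref{F4}. This proves (ii).

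For (i), we may assume that $F$ is vertex-critical. Suppose that (i) fails for infinitely many $n$. By Fact~\ref{F2}, for each such $n$ there are $t\le(\tau(F)-\varepsilon)n$ and a coloring with at least $J(n,t)+\ar(n-t,2F)$ colors and no rainbow $(t+2)F$. Let $H$ be a representing subgraph. Along a subsequence, $t/n\to x<\tau(F)$ and $H$ converges to a graphon $W$. We have $\nu(H)\le t+1$ and $|H|\ge J(n,t)+\ex(n-t,F)$. So Theorem~\ref{HHP} and Lemma~\ref{M} apply.

Since $W$ is a $\{0,1\}$-valued step function, there are disjoint vertex sets $A,V_1,\dots,V_p$ with the following properties.
\begin{itemize}
\item $|A|=xn+o(n)$ and $|V_i|=(1-x)n/p+o(n)$ for every $i$.
\item Only $o(n^2)$ non-edges of $H$ lie outside $\bigcup_i\binom{V_i}2$.
\end{itemize}
After discarding $o(n)$ vertices from $A$, we may assume that $|A|\le t$ and that all vertices of $A$ have degree $n-o(n)$. Put $\ell=t-|A|=o(n)$.

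At least $J(n-|A|,\ell)+\ar(n-t,2F)$ colors occur on $K_n-A$. By \eqref{eq:local}, it contains a rainbow $(\ell+2)F$. Delete from $H$ the $o(n)$ vertices of this copy and the $o(n)$ edges that have its colors.

We now extend the vertices of $A$, one at a time, to disjoint copies of $F$. Each plays the role of a fixed vertex $v$ for which $F-v$ is $p$-colorable. We place the color classes of $F-v$ in $V_1,\dots,V_p$, rotating the order cyclically at each step. Throughout the process, the current vertex of $A$ has at least
\[
\frac{(1-x)n-(m-1)xn}p-o(n)=\Omega(n)
\]
unused neighbors in each $V_i$. Only $o(n^2)$ pairs between these sets are missing, so they contain a complete $p$-partite graph with parts of size $m$. Hence the process can be completed. It yields a rainbow $(t+2)F$, a contradiction.
\end{proof}

\section{Proofs of Proposition~\ref{P} and Corollary~\ref{C}}
We use the Erd\H{o}s--Simonovits stability theorem~\cite{Sim}. If $F$ is a graph of chromatic number $p+1\ge3$, then every $F$-free graph on $n$ vertices of density $\pi-o(1)$ differs from the balanced complete $p$-partite graph in $o(n^2)$ edges.

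\begin{proof}[Proof of Proposition~\ref{P}]
(i) Let $D(n)=\ex(n,F)-\pi\binom nr$. Then $D(0)=0$, $D(n)\ge0$, and $D(n)=o(n^r)$. Since $D(n)/\binom nr$ is nonincreasing,
\[
D(n)-D(n-1)\le\frac rnD(n)=o(n^{r-1}).
\]
So the increases of $D$ on $[0,M]$ sum to $o(M^r)$. As $D(M)\ge D(0)$, so do the decreases.

Call $N$ bad if it is not $\gamma$-smooth. This means that $D(N-j)-D(N)>\gamma j\binom N{r-1}$ for some $j$. Take the largest bad $N\in[M/2,M]$ and its interval $(N-j,N]$. Repeat with the largest bad integer in $[M/2,N-j]$, and so on. These intervals are disjoint and cover all bad integers in $[M/2,M]$. On each of them, $D$ decreases by at least $\gamma\binom{\lceil M/2\rceil}{r-1}$ times its length. So their total length is $o(M)$. Summing over dyadic ranges proves (i).

(ii) The first assertion follows from $J(N,j)\le j\binom N{r-1}$, and it covers degenerate $F$. For $\gamma>0$, telescoping shows that all large integers are $\gamma$-smooth provided that
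\begin{equation}\label{eq:inc}
\ex(n,F)-\ex(n-1,F)\ge(\pi-\gamma)\binom{n-1}{r-1}\quad\text{for all large }n .
\end{equation}
For smooth nondegenerate $F$, this holds with $\gamma=\theta/(7m)$, because $d(n-1,F)\ge\pi\binom{n-2}{r-1}$.

Take an extremal $F$-free $r$-graph on $n-1$ vertices. If $\alpha=1$, duplicate a vertex of maximum degree. No copy of $F$ can use both twins, so \eqref{eq:inc} holds for every $\gamma>0$. If $F$ is a non-bipartite graph, stability gives $m$ vertices with $(\pi-o(1))n$ common neighbors. Following Simonovits, add a new vertex joined to these neighbors. In a copy of $F$, the new vertex could be replaced by one of the $m$ vertices. So no copy appears, and \eqref{eq:inc} holds again.

(iii) Fix $c>0$. Let $\cG$ and $L$ have $n$ vertices and densities at least $\pi-\eta$ and $\pi+c$. Then $\cG+\lfloor zn\rfloor L$ has at least $(\pi-\eta+rz(\pi+c)-o(1))n^r/r!$ edges. If $z$ and then $\eta$ are small, this exceeds $\ex(n+\lfloor zn\rfloor,F)=(\pi(1+z)^r+o(1))n^r/r!$. So there is a copy of $F$. No edge contains two new vertices, so the copy uses at most $\alpha$ of them.

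(iv) Let $F$ have chromatic number $p+1$. If $F$ is not vertex-critical, take $\cG$ to be the balanced complete $p$-partite graph and $L=V(\cG)$. Then $\cG+L$ is $F$-free, so $b_1=\theta$. Now let $F$ be vertex-critical, let $\cG$ be $F$-free of density $\pi-o(1)$, and let $|L|\ge(\pi+c)n$. Then $L$ has at least $cn-p$ vertices in each of the $p$ classes given by stability. So $\cG[L]$ contains a complete $p$-partite graph with parts of size $m$, and $F\subset\cG+L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Part (i) follows from Theorem~\ref{T4}. If $\alpha=1$, then $F$ is not $r$-partite and hence is nondegenerate. So Proposition~\ref{P} and Theorem~\ref{T2} give (ii).

The first three $3$- and $4$-graphs in (iii) have $\alpha=1$, so it suffices to check that $\pi(F_-)<\pi(F)$. For $K_4^{3-}$ we have $\pi(F_-)=0$. For $K_4^3$ and $K_5^4$, averaging gives $\pi(F_-)\le1/2$ and $\pi(F_-)\le3/5$, while the constructions of Tur\'an and Giraud give $\pi(F)\ge5/9$ and $\pi(F)\ge11/16$ (see~\cite{Kee}).

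Let $F=\mathbb T_r$ with $r\ge5$. Then $m=2r-1$, $\alpha\le2$, and $\pi(F_-)=0<\pi$. Frankl and F\"uredi~\cite{FF} proved that $\pi\le1/\bigl(e\binom{r-1}2\bigr)$.

Let $\cH$ be $F$-free with density $\pi-o(1)$. All but $o(n)$ of its vertices have degree at least $(\pi-o(1))\binom{n-1}{r-1}$. Otherwise, deleting a small linear number of vertices of low degree would leave density bounded above $\pi$. For an $(r-1)$-set $S$, let $Y=\{y:S\cup\{y\}\in\cH\}$. Every edge with two vertices in $Y$ meets $S$, since $\cH$ is $F$-free. Hence $\sum_{y\in Y}d_\cH(y)\le|\cH|+O(n^{r-1})$, which gives $|Y|\le(1/r+o(1))n$. It follows that all degrees are at most $(1/r+o(1))\binom{n-1}{r-1}$.

Thus for every $c_1>1/r-\pi$ there is $c_2>0$ such that $F$ is $(c_1,c_2)$-bounded. Theorem~\ref{T2}(ii) applies with $\gamma=\pi$, because
\[
2\Bigl(\frac1r-\pi\Bigr)+(2r-1)\pi+\pi\le\frac2r+\frac4{e(r-2)}<1 . \qedhere
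\]
\end{proof}

\section{Proof of Theorem~\ref{S}}\label{S:stab}
We first show that many different links can replace $k$ identical ones.

\begin{lemma}\label{L}
For all $k\ge1$ and $\varepsilon>0$ there are $\eta>0$ and $K_0$ such that the following holds. Let $\cG$ be a large $r$-graph of density at least $\pi-\eta$. Add $K_0$ new vertices whose links are $(r-1)$-graphs $L_1,\dots,L_{K_0}$ on $V(\cG)$ of density at least $\pi+b_k+\varepsilon$. Then some copy of $F$ uses at most $k$ new vertices.
\end{lemma}
\begin{proof}
Choose $\eta$ so that the property defining $b_k$ holds with $c=b_k+\varepsilon/2$ and with $2\eta$ in place of $\eta$. Let $M$ be a large constant and $K_0=2k\cdot2^{\binom M{r-1}}$. Pick a random $M$-set $S\subset V(\cG)$. By Fact~\ref{F3}, for each $i$, with probability at least $1/2$ the densities of $\cG[S]$ and $L_i[S]$ are at least $\pi-2\eta$ and $\pi+c$. Some $S$ works for at least $K_0/2$ indices. For $k$ of these indices the restriction $L_i[S]$ is the same $(r-1)$-graph $L$, and $\cG[S]+kL$ contains $F$.
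\end{proof}

\begin{proof}[Proof of Theorem~\ref{S}]
Take $\eta$ and $K_0$ that work in Lemma~\ref{L} for all $k\le m$. Then choose $\delta$ sufficiently small, and note that $t\le\delta n$. Put
\[
N=n-t,\qquad h=\ell+q\le2\ell,\qquad\cH'=\cH-A,\qquad x(v)=\frac{d_\cH(v)}{\Delta}-\pi .
\]
The $r$-graph $\cH'$ has $N+\ell$ vertices, all with $x(v)<c+\varepsilon$. Since $|\cH|\ge\ex(n,F)$, Lemma~\ref{E} gives $\nu(\cH')\le h$. Also
\begin{equation}\label{eq:low}
|\cH'|\ge J(n,t)-J(n,t-\ell)+\ex(N,F)\ge(1-\varepsilon)\ell\Delta+\ex(N,F).
\end{equation}

\begin{claim}\label{Cl}
Let $X_2,\dots,X_m\subset V(\cH')$ be disjoint, with $x(v)\ge b_k+2\varepsilon$ for all $v\in X_k$. Then
\[
\sum_{k=2}^m\frac{\max\{|X_k|-K_0,0\}}{k}\le h .
\]
\end{claim}
\begin{proof}
Suppose not. By shrinking the sets, we may assume that $|X_k|\le K_0+m(h+1)$ for every $k$. We choose disjoint copies of $F$ in $\cH'$ greedily, for as long as some $X_k$ has at least $K_0$ unused vertices.

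Let $\cG$ be obtained from $\cH'$ by deleting $\bigcup_jX_j$ and the at most $h$ copies chosen so far. Only $O(t)$ vertices of $\cH$ are missing from $\cG$. So $\cG$ has density at least $\pi-\eta$, and the link of each vertex of $X_k$ has density at least $\pi+b_k+\varepsilon$ on $V(\cG)$. Lemma~\ref{L} gives a new copy with at most $k$ vertices in $X_k$ and all others in $\cG$.

When the process stops, at least $\max\{|X_k|-K_0,0\}/k$ copies have been chosen for each $k$. The total exceeds $h$, contradicting $\nu(\cH')\le h$.
\end{proof}

Let $X=\{v\in V(\cH'):x(v)\ge2\varepsilon\}$. Since $b_m=0$, Claim~\ref{Cl} with $X_m=X$ gives $|X|\le mh+K_0\le(2m+K_0)\ell$. Obtain $\cH''$ from $\cH'$ by deleting all edges with at least two vertices in $X$. This removes at most $|X|^2n^{r-2}\le\varepsilon\ell\Delta$ edges.

Take a largest $F$-tiling of $\cH''$. Each of its at most $h$ copies has at most $\alpha$ vertices in $X$. Add vertices outside $X$ to its vertex set to obtain a set $B$ with
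\[
|B|=mh\quad\text{and}\quad|B\cap X|\le\alpha h .
\]
Put $j=mh-\ell$. Then $\cH''-B$ is $F$-free and has $N-j$ vertices, so
\[
|\cH'|\le\varepsilon\ell\Delta+\sum_{v\in B}\bigl(\pi+x(v)\bigr)\Delta+\ex(N-j,F).
\]
Since $N$ is $\gamma$-smooth and $j\le2mt$, we have $\ex(N,F)-\ex(N-j,F)\ge j(\pi-\gamma-\varepsilon)\Delta$. Combining these bounds with \eqref{eq:low} and $|B|=j+\ell$ gives
\begin{equation}\label{eq:key}
\theta\ell\le\sum_{v\in B}x(v)+j\gamma+\varepsilon(j+2\ell)\le\sum_{v\in B\cap X}x(v)+mh(\gamma+4\varepsilon).
\end{equation}
The last sum is at most $\alpha h(c+\varepsilon)$. This proves (i).

For (ii), place each $v\in X$ in $X_k$, where $k\ge2$ is the least index with $x(v)\ge b_k+2\varepsilon$. Such a $k\le m$ exists because $b_m=0$. Every $v\in X_k$ has $x(v)<b_{k-1}+2\varepsilon$; for $k=2$ this uses $c=b_1+\varepsilon$. Since $kb_{k-1}\le\lambda(F)$, Claim~\ref{Cl} gives
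\[
\sum_{v\in X}x(v)\le\sum_{k=2}^m\frac{|X_k|}k\bigl(\lambda(F)+2m\varepsilon\bigr)\le(h+mK_0)\bigl(\lambda(F)+2m\varepsilon\bigr).
\]
Together with \eqref{eq:key}, this proves (ii) with $K=mK_0(\lambda(F)+2m\varepsilon)$.
\end{proof}

\section{Concluding remarks}
For non-bipartite graphs, Theorem~\ref{T3} leaves only a window of $o(n)$ values of $t$. For hypergraphs our results are less complete. Theorem~\ref{T1} does not decide the case $\lambda(F)=\theta>2b_1$, and we have not been able to settle the following two questions.

\begin{problem}
Can the requirement that $n-t$ be $\gamma$-smooth be omitted from Theorem~\ref{T1}(i)?
\end{problem}

\begin{problem}
Define $\tau(F)$ for $r$-graphs with error term $o(n^r)$. Does $(\mathrm R_0)$ hold for $F=K_4^3$ and all $t\le(\tau(F)-o(1))n$?
\end{problem}

The proof of Lemma~\ref{M} does not extend directly. The second variation now involves a codegree kernel, which need not be $\{0,1\}$-valued.

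\begin{thebibliography}{99}
\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet, A density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.} 67 (2015), 721--758.
\bibitem{DHHL} J.~Deng, J.~Hou, C.~Hu and X.~Liu, Toward a rainbow Corr\'adi--Hajnal Theorem I, arXiv:2510.04018.
\bibitem{DHLY} J.~Deng, J.~Hou, X.~Liu and C.~Yang, Tight bounds for rainbow partial $F$-tiling in edge-colored complete hypergraphs, arXiv:2406.14083.
\bibitem{ESS} P.~Erd\H{o}s, M.~Simonovits and V.~T.~S\'os, Anti-Ramsey theorems, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 633--643.
\bibitem{FF} P.~Frankl and Z.~F\"uredi, Extremal problems whose solutions are the blowups of the small Witt-designs, \emph{J. Combin. Theory Ser. A} 52 (1989), 129--147.
\bibitem{HHP} J.~Hladk\'y, P.~Hu and D.~Piguet, Tilings in graphons, \emph{European J. Combin.} 93 (2021); arXiv:1606.03113.
\bibitem{HHLLYZ} J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang and Y.~Zhang, Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs, arXiv preprint, 2023.
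\bibitem{HLLYZ} J.~Hou, H.~Li, X.~Liu, L.-T.~Yuan and Y.~Zhang, A step towards a general density Corr\'adi--Hajnal theorem, arXiv preprint, 2023.
\bibitem{Kee} P.~Keevash, Hypergraph Tur\'an problems, in \emph{Surveys in Combinatorics 2011}, Cambridge Univ. Press, 83--139.
\bibitem{Lov} L.~Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.
\bibitem{LLM1} H.~Lu, X.~Luo and X.~Ma, New bounds on the anti-Ramsey number of independent triangles, arXiv:2506.07115.
\bibitem{LLM2} H.~Lu, X.~Luo and X.~Ma, Anti-Ramsey number for independent cliques, arXiv:2612.37521.
\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Sim} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs}, Academic Press, 1968, 279--319.
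\bibitem{Zhang} W.~Zhang, Extremal graphs for disjoint union of vertex-critical graphs, arXiv:2502.15456.
\end{thebibliography}
\end{document}
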